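# Equidimensional and cofree quotients by the derived group of a maximal unipotent subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U'$ be the derived group of a maximal unipotent subgroup of a semisimple group $G$. Panyushev gave a sufficient condition, on a class of spherical varieties $X$, for the quotient $X\to X/\!\!/U'$ to be equidimensional. We determine all irreducible affine $G$-varieties for which this quotient is surjective and equidimensional, and all for which $\Bbbk[X]$ is free over $\Bbbk[X]^{U'}$. We deduce the classification of all $U'$-cofree modules of all semisimple groups. We also settle two questions raised by Panyushev.

## 1. Introduction

The field $\Bbbk$ is algebraically closed of characteristic zero. Let $G$ be a simply connected semisimple group, $B=TU$ a Borel subgroup, and $U'=(U,U)$. **We assume that $G$ has no factor $SL_2$.** This loses no generality, since deleting such factors does not change $U'$.

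Write $\alpha_i$ and $\varpi_i$ for the simple roots and fundamental weights, $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$, and $V(\lambda)$ for the simple module of highest weight $\lambda$. For an irreducible affine $G$-variety $X$ put
$$R=\Bbbk[X],\qquad A=R^U=\bigoplus_\lambda A_\lambda,\qquad A'=R^{U'},\qquad Y=\operatorname{Spec}A,\qquad Y'=\operatorname{Spec}A'.$$
Thus $A_0=R^G$. Let $\pi=\pi_X:X\to Y'$ be the quotient morphism. It is *equidimensional* if all its nonempty fibres have pure dimension $\dim X-\dim Y'$.

The *weight cone* of $X$ is the cone spanned by $\Gamma(X)=\{\lambda:A_\lambda\ne0\}$. Put
$$M(X)=\{i:\lambda_i>0\text{ for some }\lambda\in\Gamma(X)\}.$$
We call $X$ *spherical* if it has a dense $B$-orbit, or equivalently if $\dim A_\lambda\le1$ for all $\lambda$. Normality is not required.

For a set $M$ of nodes of the Dynkin diagram, $K_M$ is the cone spanned by the $\varpi_i$, $i\in M$. The set $M$ is *sparse* if no two of its nodes are adjacent or have a common neighbour.

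### Previous results

The best results known to us are due to Panyushev [P2, Theorems 0.1, 4.4, 6.2].

* **(I)** If $A$ is a polynomial algebra whose generators have distinct fundamental weights forming a sparse set, then $A'$ is polynomial and $\pi$ is equidimensional.
* **(II)** Let $\mathcal C(\Gamma)=\operatorname{Spec}\bigoplus_{\lambda\in\Gamma}V(\lambda)$, with the Cartan product, be the horospherical variety of a finitely generated monoid $\Gamma$ of dominant weights. Its quotient by $U'$ is equidimensional if and only if its weight cone is $K_M$ with $M$ sparse.
* **(III)** For $G$ simple, the nontrivial *irreducible* modules $V$ with $\Bbbk[V]$ free over $\Bbbk[V]^{U'}$ are, up to diagram automorphisms: the standard modules of the classical groups, the spin modules of $B_3$ and $B_4$, the half-spin module of $D_5$, the $27$-dimensional module of $E_6$, and the $7$-dimensional module of $G_2$.

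For $U$ in place of $U'$, equidimensionality criteria are known for the varieties $\mathcal C(\Gamma)$ [P3] and for affine spherical homogeneous spaces [Av]. Timashev [Ti] studied the $B$-orbits on $X/\!\!/U'$ for spherical $X$.

### New results

In Theorems A and B, $X$ is an arbitrary irreducible affine $G$-variety.

**Theorem A.** *The following are equivalent.*

1. *$\pi$ is surjective and equidimensional.*
2. *There is a sparse set $M$ such that every irreducible component of every fibre of $X\to X/\!\!/G$ is spherical with weight cone $K_M$.*

*In this case $M=M(X)$.*

If $X$ is a cone, for example a module, then equidimensionality implies surjectivity (see §2). In general surjectivity cannot be omitted, as $X=G$ shows.

**Theorem B.** *The following are equivalent.*

1. *$R$ is a free $A'$-module.*
2. *$R$ is faithfully flat over $A'$.*
3. *$M=M(X)$ is sparse, the $A_0$-modules $A_{\varpi_i}$ $(i\in M)$ are invertible, and $A=\operatorname{Sym}_{A_0}\bigl(\bigoplus_{i\in M}A_{\varpi_i}\bigr)$.*

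The hypothesis of (I) is exactly condition 3 with $A_0=\Bbbk$. So Theorem B extends (I) to arbitrary algebras of $G$-invariants and supplies its converse. For factorial varieties, the hypotheses on the generators of $A$ can be dropped altogether.

**Theorem C.** *If $X$ is factorial, the conditions of Theorems A and B are all equivalent to the single condition that $M(X)$ is sparse.*

**Corollary D.** *Let $G=G_1\times\dots\times G_s$ with each $G_t$ simple, and let $V$ be any finite-dimensional $G$-module. The following are equivalent.*

1. *$\pi_V$ is equidimensional.*
2. *$\Bbbk[V]$ is free over $\Bbbk[V]^{U'}$.*
3. *$V=V^G\oplus V_1\oplus\dots\oplus V_s$, where only $G_t$ acts on $V_t$, and each $V_t$ is zero, a module listed in* (III), *or the $SL_n$-module $\Bbbk^n\oplus(\Bbbk^n)^*$ with $n\ge5$.*

In §8 we answer Problem 1° of [P2] negatively and construct the null-cone examples for $SL_n$, $n\ge4$, asked for in [P2, §5].

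## 2. Preliminaries

Let $E_i,F_i$ be the Chevalley generators and $E_\beta$ the root vectors. They act on functions as derivations. Let $S_i\cong SL_2$ be the subgroup attached to $\alpha_i$, and let $G_{ij}$ be generated by $S_i$ and $S_j$. The roots of $U'$ are the nonsimple positive roots. We use the following standard facts.

**(S1)** For $H=U$ or $U'$, the algebra $R^H\cong(R\otimes\Bbbk[G]^H)^G$ is finitely generated. Passing to $H$-quotients preserves normality, finite $G$-morphisms and closed $G$-embeddings. Also $\dim V(\lambda)^{U'}=\prod_i(\lambda_i+1)$. See [P1, §§1–2].

**(S2)** An equidimensional dominant morphism to a normal variety is open (Chevalley).

**(S3)** Filter $R$ by giving the isotypic component of type $\lambda$ the degree $\langle\lambda,2\rho^\vee\rangle$, where $2\rho^\vee$ is the sum of the positive coroots. Then $\operatorname{gr}R=\bigoplus A_\lambda\otimes V(\lambda)$, with the product of $A$ on the first factor and the Cartan product on the second [Po]. If $X$ is spherical, this is $\Bbbk[\mathcal C(\Gamma(X))]$.

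**(S4)** If $D\subset X$ is closed and $B$-stable, then so is $S_iD$, and $\dim S_iD\le\dim D+1$.

**(S5)** In a rational $G$-algebra, $E_\beta h$ is never a nonzero constant, because the Reynolds operator kills it.

Call $\pi$ **good** if it is surjective and equidimensional.

**Lemma 2.1.** *Let $\nu:\tilde X\to X$ be the normalization. Then $\pi_X$ is good if and only if $\pi_{\tilde X}$ is good.*

*Proof.* Both $\nu$ and the induced map $\nu':\tilde Y'\to Y'$ are finite and surjective. Hence the two equidimensionality conditions are equivalent, and surjectivity of $\pi_{\tilde X}$ implies that of $\pi_X$.

Suppose $\pi_X$ is good. Let $\tau=\sum\beta^\vee=2\rho^\vee-\sum_i\alpha_i^\vee$, where $\beta$ runs over the nonsimple positive roots. This cocharacter is dominant. Let $K$ be the semisimple group generated by the root subgroups of these roots and their negatives.

A weight vector in $A'$ has nonnegative weight for each $\beta^\vee$, and weight zero exactly when the corresponding $SL_2$ fixes it. Thus $\tau$ grades $A'$ nonnegatively, with degree zero part $R^K$. The $\tau$-fixed locus of $Y'$ is therefore identified with $X/\!\!/K$, and the Borel subgroup $B_K=(B\cap K)^\circ$ of $K$ fixes it pointwise. The same holds for $\tilde X$.

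The image of $\pi_{\tilde X}$ is open and $\tau$-stable, so it suffices to show that it contains each $\tau$-fixed point $\tilde y$. Put $y=\nu'(\tilde y)$. The nonempty closed set $\pi_X^{-1}(y)$ contains a closed orbit $B_Kx$. Then $Kx$ is closed, since $K/B_K$ is complete.

The closed $K$-orbit in $\tilde X$ corresponding to $\tilde y$ maps onto $Kx$. Choose $\tilde x$ in it above $x$. The point $\pi_{\tilde X}(\tilde x)$ lies in the finite $\tau$-stable set $\nu'^{-1}(y)$, so it is $\tau$-fixed. It has the same image in $\tilde X/\!\!/K$ as $\tilde y$, and therefore equals $\tilde y$. ∎

Suppose $X$ is a cone, meaning that $R$ has a $G$-stable nonnegative grading with degree zero part $\Bbbk$. If $\pi_X$ is equidimensional, the image of $\pi_{\tilde X}$ is an open conical set containing the vertex. Hence $\pi_X$ is good. This use of (S2) goes back to Vinberg and Gindikin; see [P2, §1].

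The next lemma is a special case of Murayama's purity theorem [Mu]. We include a short proof.

**Lemma 2.2.** *Suppose $X$ is normal and $\pi$ is good. A finite system of linear equations over $A'$ that is solvable in $R$ is solvable in $A'$.*

*Proof.* It suffices to solve the system in each completed local ring $O=\widehat{\mathcal O}_{Y',y}$. This is a normal domain. Choose $x$ above $y$, and divide $\widehat{\mathcal O}_{X,x}$ by lifts of a system of parameters of the fibre at $x$. The result is finite over $O$ and has dimension at least $\dim O$. Its quotient by a suitable minimal prime is thus a finite extension domain of $O$, and the system is solvable there. The normalized trace gives a solution in $O$. ∎

## 3. Excluding adjacent nodes

**Proposition 3.1.** *If $\pi$ is good, no two nodes of $M(X)$ are adjacent.*

*Proof.* By Lemma 2.1 we may assume $X$ normal. Suppose $i,j\in M(X)$ are adjacent. As $A$ is a domain, there is $0\ne f\in A_\lambda$ with $\lambda_i,\lambda_j>0$. Let $V\cong V(\lambda)$ be the submodule generated by $f$. Put $\beta=\alpha_i+\alpha_j$ and
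$$W=\{F_i^nf:0\le n\le\lambda_i\}\cup\{F_j^nf:0\le n\le\lambda_j\}\subset A'.$$

*Claim. For each $w\in W$ there is $u_w\in V$ such that $E_\beta u_w=w$ and $E_\gamma u_w=0$ for all other nonsimple positive roots $\gamma$.*

By symmetry we may take $w=F_i^nf$. For $a=0,1$, let $V_a\subset V$ be the sum of the weight spaces with weights in $\lambda-a\alpha_j+\mathbb Z\alpha_i$. Let $\mathfrak g_{\pm1}$ be the sum of the root spaces with roots in $\pm\alpha_j+\mathbb Z\alpha_i$.

Over the enveloping algebra of the negative nilpotent subalgebra, $V$ has the defining relations $F_l^{\lambda_l+1}f=0$. Since $\lambda_j\ge1$, only the relation with $l=i$ affects $V_1$. The Poincaré–Birkhoff–Witt theorem gives $V_1\cong\mathfrak g_{-1}\otimes V_0$.

The action map $V_1\to\operatorname{Hom}(\mathfrak g_1,V_0)$ is injective. Indeed, its kernel is $E_i$-stable and is killed by every other $E_l$, so a nonzero kernel would contain a highest weight vector. By dimension the map is bijective.

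Let $u_w$ correspond to the homomorphism sending $E_\beta$ to $w$ and the other root vectors of $\mathfrak g_1$ to zero. The nonsimple positive root vectors outside $\mathfrak g_1$ kill $V_1$ for weight reasons. This proves the claim.

The claim gives $w'u_w-wu_{w'}\in A'$ for all $w,w'\in W$. By Lemma 2.2 there are $c_w\in A'$ with
$$w'c_w-wc_{w'}=w'u_w-wu_{w'}\qquad(w,w'\in W).$$
Thus the rational function $t=(u_w-c_w)/w$ is independent of $w$, and $E_\beta t=1$.

Let $D$ be a prime divisor along which $t$ has a pole. Every $w\in W$ vanishes on $D$. So $D$ is a component of the zero set of the $S_i$-module spanned by the $F_i^nf$, and hence is $S_i$-stable. Likewise it is $S_j$-stable. Therefore $t$ is regular on a nonempty $G_{ij}$-stable open set. This contradicts (S5) for $G_{ij}$. ∎

## 4. Factorization of highest weight vectors

In this section we assume only that $M=M(X)$ has no adjacent nodes. Put $m=|M|$. Every $i\in M$ has a neighbour, and its neighbours lie outside $M$.

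For $f\in A_\lambda$ and distinct $i,k\in M$ we have
$$\lambda_i\,fF_i^2f=(\lambda_i-1)(F_if)^2,\qquad fF_iF_kf=(F_if)(F_kf).\tag{1}$$
Indeed, in each identity the difference of the two sides is killed by all $E_l$. Its weight is $2\lambda-2\alpha_i$ or $2\lambda-\alpha_i-\alpha_k$. Both weights have a positive coordinate at any neighbour of $i$, so neither occurs in $A$.

**Lemma 4.1.** *Let $Q$ be the coordinate ring of a factorial affine $G$-variety, and let $R\to Q$ be a $G$-algebra homomorphism. If the image $\varphi$ of $f\in A_\lambda$ is nonzero, then*
$$\varphi=c\prod_{i:\,\lambda_i>0}\varphi_i^{\lambda_i},$$
*where $c\in Q^G$ and $\varphi_i$ is a $U$-invariant prime element of weight $\varpi_i$.*

*Proof.* Since $B$ is connected, the prime factors of $\varphi$ are $B$-semi-invariant. Their weights are dominant and sum to $\lambda$, counted with multiplicity. Units and factors of weight zero are $G$-invariant.

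Let $p$ be a prime factor of multiplicity $n$ and weight $\mu$. If $\mu_i>0$, then $p\nmid F_ip$: an equality $F_ip=hp$ would give $E_ih=\mu_i$, contrary to (S5). Rewrite (1) as
$$F_i\Bigl(\frac{F_i\varphi}{\varphi}\Bigr)=-\frac1{\lambda_i}\Bigl(\frac{F_i\varphi}{\varphi}\Bigr)^2,\qquad F_k\Bigl(\frac{F_i\varphi}{\varphi}\Bigr)=0,$$
and compare double poles along $p=0$. The first identity gives $n=n^2/\lambda_i$, so $n=\lambda_i$. Thus $\mu_i=1$, and no other prime factor has positive $i$-th coordinate. The second gives $p\mid(F_ip)(F_kp)$, so $\mu_k=0$ for $k\in M\setminus\{i\}$. Hence $\mu=\varpi_i$. ∎

Fix a nonzero weight vector $f_0\in A$ whose weight has support $M$, and put $X^\circ=\{f_0\ne0\}$. For $x\in X^\circ$, write $f^x(g)=f(gx)$. The ring $\Bbbk[G]$ is factorial, so Lemma 4.1 applies to $f\mapsto f^x$.

Let $\varphi_i\in\Bbbk[G]$ be the prime factors of $f_0^x$, normalized by $\varphi_i(1)=1$. They depend on $x$. Applying the lemma to $ff_0$ gives
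$$f^x=f(x)\prod_{i\in M}\varphi_i^{\lambda_i}\qquad(f\in A_\lambda).\tag{2}$$
This formula extends to weight vectors of $A[f_0^{-1}]$.

Put $\psi_i=F_i\varphi_i$. Then $F_i\psi_i=0$. The function $\varphi_i$ is $S_l$-invariant for $l\ne i$, and $\psi_i$ is $S_l$-invariant if moreover $l$ is not adjacent to $i$.

### The algebra $A'$

Let $s_i=F_if_0/(a_if_0)$, where $a_i$ is the $i$-th coordinate of the weight of $f_0$. Then $s_i^x=\psi_i/\varphi_i$.

Take $0\ne f\in A_\lambda$ and $0\le b_i\le\lambda_i$. By (2), $(\prod_{i\in M}F_i^{b_i})f$ is a nonzero scalar multiple of $f\prod s_i^{b_i}$. These vectors are $U'$-invariant, since no nonsimple root has its simple-root support in $M$. By (S1) they form a basis of the $U'$-invariants in the module generated by $f$. Consequently
$$A'\cong\bigoplus_\lambda A_\lambda\otimes P_\lambda\subset A[s_i:i\in M],\qquad P_\lambda=\operatorname{span}\Bigl\{\prod s_i^{b_i}:0\le b_i\le\lambda_i\Bigr\},\tag{3}$$
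as algebras, where the $s_i$ are now regarded as independent variables. Note that $P_\lambda P_\mu=P_{\lambda+\mu}$.

Let $C\subset Y$ be closed, irreducible and $T$-stable. Let $M(C)$ be the union of the supports of the weights of $\Bbbk[C]$, and put $C'=\operatorname{Spec}\bigoplus\Bbbk[C]_\lambda\otimes P_\lambda\subset Y'$. Its function field is $\Bbbk(C)(s_i:i\in M(C))$, so
$$\dim C'=\dim C+|M(C)|.\tag{4}$$

For $J\subset M$, let $\Bbbk[C_J]$ be the sum of the $\Bbbk[C]_\lambda$ with $\lambda_i=0$ for all $i\in J$. It is both a subalgebra and a quotient of $\Bbbk[C]$. Thus $C_J$ is an irreducible closed retract of $C$.

Similarly there is a retraction $r_J:Y'\to Y'_J:=(Y_J)'$, and it maps $C'$ onto $(C_J)'$. Put $D_J=\pi^{-1}(Y'_J)$. This set is closed and $B$-stable, and $D_J=\bigcap_{i\in J}D_i$. By (2) and (3), for $x\in X^\circ$,
$$\varphi_i(g)=\psi_i(g)=0\quad\Longrightarrow\quad gx\in D_i.\tag{5}$$

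**Lemma 4.2.** *Let $j$ be adjacent to $i\in M$. For $x\in X^\circ$ and $g_0\in G$, the functions $\varphi_i,\psi_i$ have a common zero in $S_jS_ig_0$. Moreover, $X=S_iS_jD_i$.*

*Proof.* A highest weight vector of weight $c$ in $\Bbbk[SL_2]$ is a binary form of degree $c$ in the bottom row. If $c>0$, it has a zero. So $\varphi_i$ has a zero $g_1\in S_ig_0$, and it then vanishes on $S_jg_1$. The function $\psi_i$ is a highest weight vector for $S_j$ of positive weight, so it has a zero in $S_jg_1$.

By (5), $X^\circ\subset S_iS_jD_i$. The latter set is closed by (S4). ∎

## 5. Proof of Theorem A

### Necessity

Let $\pi$ be good, with fibre dimension $d$. Section 4 applies by Proposition 3.1. Taking the preimage of a nonempty closed subset of $Y'$ raises its dimension by $d$, and so preserves its codimension.

**Step 1: a lower bound on codimensions.** Lemma 4.2 and (S4) give $\operatorname{codim}Y'_i\le2$ for $i\in M$. Since $\dim Y_i<\dim Y$ and $i\notin M(Y_i)$, formula (4) forces
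$$\dim Y_i=\dim Y-1,\qquad M(Y_i)=M\setminus\{i\}.\tag{6}$$
For distinct $i,k\in M$ it follows that $\dim Y_{\{i,k\}}\le\dim Y-2$. Using (4) again,
$$\operatorname{codim}D_{\{i,k\}}\ge4.\tag{7}$$

**Step 2: $M$ is sparse.** Suppose distinct $i,k\in M$ have a common neighbour $j$. For $l\in\{i,k\}$ define the positive integers
$$c_l=-\langle\alpha_l,\alpha_j^\vee\rangle,\qquad e_l=-\langle\alpha_j,\alpha_l^\vee\rangle.$$
For $x\in X^\circ$ put $p_l=F_j\psi_l/c_l$, $q_i=F_kp_i/e_k$ and $q_k=F_ip_k/e_i$. The only nonzero actions of simple root vectors on these functions are
$$E_l\psi_l=\varphi_l,\qquad E_jp_l=\psi_l,\qquad E_kq_i=p_i,\qquad E_iq_k=p_k.$$
Hence the expression
$$h=\varphi_iq_k-\psi_ip_k+p_i\psi_k-q_i\varphi_k,$$
which we take from [P2, §3], is $U$-invariant. Its weight is $\nu=\varpi_i+\varpi_k-\gamma$, where $\gamma=\alpha_i+\alpha_j+\alpha_k$. We have
$$\nu_i=e_i-1,\qquad\nu_k=e_k-1,\qquad\nu_j=c_i+c_k-2.$$

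*Claim. The function $h$ vanishes wherever $\varphi_i$ and $\varphi_k$ both vanish.*

We have $h=\varphi_i\varphi_k\,\eta^x$, where
$$\eta=\frac{F_iF_js_k}{c_ke_i}-\frac{s_iF_js_k}{c_k}+\frac{s_kF_js_i}{c_i}-\frac{F_kF_js_i}{c_ie_k}\in R[f_0^{-1}].$$
Since this holds for all $x\in X^\circ$, the function $\eta$ is $U$-invariant of weight $-\gamma$. If $\eta=0$, the claim is clear.

Suppose $\eta\ne0$. Then $\nu$ is dominant and supported in $M$, so $c_i=c_k=1$. By (2), $h=\eta(x)\prod_{l\in M}\varphi_l^{\nu_l}$. This proves the claim if $e_i>1$ or $e_k>1$.

It remains to exclude the case where $\eta\neq0$ and $c_i=c_k=e_i=e_k=1$. Here $S_i,S_j,S_k$ generate $L\cong SL_4$. By (6), after taking powers, there are nonzero $f\in A_\lambda$ and $f'\in A_\mu$ with
$$\lambda_i=\mu_k=a>0,\qquad\lambda_k=\mu_i=0.$$
The $L$-modules generated by $f$ and $f'$ are the $a$-th symmetric powers of the two four-dimensional fundamental modules. Evaluation gives morphisms $\Phi,\Phi'$ from $X$ to their duals.

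The $\varphi_l$ with $l\in M\setminus\{i,k\}$ are $L$-invariant. So for $x\in X^\circ$, formula (2) gives $\Phi(x)=f(x)v^a$ and $\Phi'(x)=f'(x)v'^a$, where
$$v=(\varphi_i,\psi_i,p_i,q_i)(1),\qquad v'=(\varphi_k,\psi_k,p_k,q_k)(1).$$
Consider the bilinear pairing determined by
$$\langle v^a,v'^a\rangle=(v_1v'_4-v_2v'_3+v_3v'_2-v_4v'_1)^a.$$
The regular function $H=\langle\Phi,\Phi'\rangle$ equals $ff'\eta^a$. It is thus a nonzero element of $A$ whose weight has zero coordinates at $i$ and $k$. So it does not vanish identically on $Y'_{\{i,k\}}$.

On the other hand, the Veronese cone is closed, so $\Phi(x)=w^a$ and $\Phi'(x)=w'^a$ for suitable vectors $w,w'$ at every $x\in X$. If $x\in D_{\{i,k\}}$, then $f$, $F_i^af$, $f'$ and $F_k^af'$ vanish at $x$. Thus $w_1=w_2=w'_1=w'_2=0$, and $H(x)=0$. This contradicts the surjectivity of $\pi$ and proves the claim.

Now choose $g_0\in S_iS_k$ with $\varphi_i(g_0)=\varphi_k(g_0)=0$, as in the proof of Lemma 4.2. Both functions vanish on $S_jg_0$. On that coset the claim gives
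$$c_i\psi_iF_j\psi_k=c_k\psi_kF_j\psi_i.$$
The restrictions of $\psi_i,\psi_k$ to the coset are binary forms of positive degrees $c_i,c_k$. Either one of them is zero, or $\psi_i^{c_k}/\psi_k^{c_i}$ is killed by $E_j$ and $F_j$ and so is constant. In both cases they have a common zero.

By (5) and (S4), $X=S_kS_iS_jD_{\{i,k\}}$. Hence $\operatorname{codim}D_{\{i,k\}}\le3$, contradicting (7). So $M$ is sparse.

**Step 3: the fibres of $r_i$ have dimension at most $2$.** Let $j$ be adjacent to $i\in M$. By sparseness, $G_{ij}$ commutes with $F_l$ for $l\in M\setminus\{i\}$. It also fixes $A_\lambda$ pointwise whenever $\lambda_i=0$. Thus it fixes the subalgebra $\Bbbk[Y'_i]\subset R$ pointwise.

For $z\in Y'_i$, the set $X_z=\pi^{-1}(r_i^{-1}(z))$ is therefore $G_{ij}$-stable, and $X_z\cap D_i=\pi^{-1}(z)$. Lemma 4.2 gives $X_z=S_iS_j\pi^{-1}(z)$. By (S4) for $G_{ij}$, we get $\dim X_z\le d+2$. Hence $\dim r_i^{-1}(z)\le2$.

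**Step 4: the fibres of $X\to X/\!\!/G$.** Let $C\subset Y$ be closed, irreducible and $T$-stable, and let $i\in M(C)$. Step 3 gives $\dim C'-\dim(C_i)'\le2$. As in (6), this forces
$$\dim C_i=\dim C-1,\qquad M(C_i)=M(C)\setminus\{i\}.$$
By induction, for every $J\subset M(C)$,
$$\dim C_J=\dim C-|J|,\qquad M(C_J)=M(C)\setminus J.\tag{8}$$
In particular, $\dim Y=\dim X/\!\!/G+m$.

Let $Z$ be a component of a fibre of $X\to X/\!\!/G$, and put $C=Z/\!\!/U$. Taking $J=M(C)$ in (8) gives $\dim C=|M(C)|$. Taking $J=M(C)\setminus\{i\}$ shows that $\Gamma(Z)$ contains a positive multiple of $\varpi_i$. So $Z$ has weight cone $K_{M(C)}$, and $T$ has a dense orbit in $C$. Thus $Z$ is spherical.

The varieties $Z/\!\!/U$, for the components $Z$ of a given fibre, cover the corresponding fibre of $Y\to X/\!\!/G$. None contains another, because a $G$-stable ideal is determined by its $U$-invariants. So $C$ is a component of that fibre, and $\dim C\ge m$. Hence $M(C)=M$.

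### Sufficiency

First let $X$ be spherical with weight cone $K_M$, where $M$ is sparse. By Lemma 2.1 we may assume $X$ normal. We use degeneration, as in [P2, §6].

Choose $0\ne f_i\in A_{n_i\varpi_i}$ with $n_i>0$. Let $z_1,\dots,z_{2m}$ be the functions $f_i$ and $F_i^{n_i}f_i$. Since $\dim A_\lambda\le1$, each element $f\prod s_i^{b_i}$ in (3) has a power proportional to a monomial in the $z_l$. So $A'$ is finite over $\Bbbk[z_1,\dots,z_{2m}]$, and $\dim Y'=2m$ by (4).

The same holds for the symbols of the $z_l$ on $\mathcal C(\Gamma(X))$. By (II), their common zero set there has dimension $\delta=\dim X-2m$.

Let $\mathcal R=\bigoplus_nR_{\le n}t^n$ be the Rees algebra of the filtration (S3), and let $h_l>0$ be the filtration degree of $z_l$. For $c\in\Bbbk^{2m}$, the homogeneous elements $t^{h_l}(z_l-c_l)$ define a nonempty cone $\mathcal Z\subset\operatorname{Spec}\mathcal R$.

Every component of $\mathcal Z$ contains the vertex and has dimension at least $\delta+1$. But $\dim(\mathcal Z\cap\{t=0\})=\delta$. So every component has dimension $\delta+1$ and meets $\{t\ne0\}$. Since $\mathcal Z\cap\{t\neq0\}\cong z^{-1}(c)\times\mathbb G_m$, each fibre of $z:X\to\Bbbk^{2m}$ is nonempty of pure dimension $\delta$. Thus $\pi$ is equidimensional, and hence open.

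Let $\sigma$ be a cocharacter which is a positive multiple of the sum of the fundamental coweights outside $M$. For $i\in M$ we have $\langle\alpha_i,\sigma\rangle=0$ and $\langle\varpi_i,\sigma\rangle>0$. By (3), $\sigma$ contracts $Y'$ to a vertex, which is the only point of $Y'$ with $z=0$. The image of $\pi$ is open, is $\sigma$-stable, and contains this vertex. So $\pi$ is surjective.

By [VP], $\dim X=\dim\mathcal C(\Gamma(X))=\dim G/P+m$, where $P\supset B$ is the parabolic subgroup whose Levi factor has the simple roots outside $M$. Hence $\delta=\dim G/P-m$ depends only on $M$.

Finally let $X$ be any variety satisfying condition 2. The subvarieties $Z/\!\!/U'$, for $Z$ a component of a fibre of $X\to X/\!\!/G$, cover $Y'$. So each fibre of $\pi$ is a nonempty finite union of fibres of the maps $\pi_Z$. All of these are nonempty of pure dimension $\delta$. Thus $\pi$ is good. ∎

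## 6. Proof of Theorem B

The implication 1 ⇒ 2 is clear.

**2 ⇒ 3.** A faithfully flat $\pi$ is good, so Theorem A applies and $M$ is sparse. For a point $w$ of an irreducible variety $W$, put $e(W,w)=\dim T_wW-\dim W$. We use Lech's theorem [Le] (see also [Ma, §3]): for a flat local homomorphism $O\to O'$ of Noetherian local rings,
$$\operatorname{edim}O-\dim O\le\operatorname{edim}O'-\dim O',$$
where $\operatorname{edim}$ is the embedding dimension.

Fix $\xi\in X/\!\!/G$. Let $y_0\in Y_M$ and $y'_0\in Y'_M$ be the corresponding points. By Theorem A, we can choose $f_0$ in §4 so that $X^\circ$ contains a point $x$ above $\xi$.

Apply Lemma 4.2 successively to all $i\in M$. By sparseness, the group $G_{ij}$ used for $i$ fixes $\varphi_l$ and $\psi_l$ for $l\in M\setminus\{i\}$. We obtain a common zero $g$ of all the $\varphi_i,\psi_i$. By (5), $\pi(gx)=y'_0$.

The local structure theorem [BLV] gives $X^\circ\cong P_u\times\Sigma$. Here $P$ is as in §5, $P_u$ is its unipotent radical, and $\Sigma$ is a closed subvariety stable under the Levi factor. All highest weights of this Levi factor in $\Bbbk[\Sigma]$ are supported in $M$, so its derived group acts trivially on $\Sigma$. Therefore $\Bbbk[\Sigma]=A[f_0^{-1}]$.

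Let $y\in Y$ be the image of $x$. Since $y_0\in\overline{Ty}$, Lech's theorem and semicontinuity give
$$e(Y',y'_0)\le e(X,gx)=e(X,x)=e(Y,y)\le e(Y,y_0).\tag{9}$$

Write the cotangent space of $Y$ at $y_0$ as $\bigoplus N_\lambda$. By (3), that of $Y'$ at $y'_0$ is $\bigoplus N_\lambda\otimes P_\lambda$. As $\dim Y'=\dim Y+m$, inequality (9) becomes
$$\sum_{\lambda\ne0}\dim N_\lambda\,\Bigl(\prod_i(\lambda_i+1)-1\Bigr)\le m.\tag{10}$$

Let $O$ be the local ring of $X/\!\!/G$ at $\xi$. By Nakayama's lemma, lifts of bases of the $N_\lambda$, $\lambda\ne0$, generate the $O$-algebra $A\otimes_{A_0}O$. Since $A$ is a domain, the supports of their weights cover $M$.

For $\lambda\ne0$ we have $\prod(\lambda_i+1)-1\ge|\operatorname{supp}\lambda|$, with equality only when $\lambda$ is fundamental. So (10) forces exactly one generator of weight $\varpi_i$ for each $i\in M$, and no others. Their monomials have distinct weights, so they are algebraically independent over $O$. This holds for every $\xi$, which proves 3.

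**3 ⇒ 1.** Let $\Gamma=\sum_{i\in M}\mathbb N\varpi_i$. The ring $\Bbbk[\mathcal C(\Gamma)]$ is Cohen–Macaulay, its $U'$-invariants form a polynomial ring, and its quotient is equidimensional [P2, §3]. It is therefore free over its $U'$-invariants, with a basis of homogeneous elements $b\in V(\lambda_b)$.

Identify $R$ with $\bigoplus A_\lambda\otimes V(\lambda)$ as a module over $A_0$ and $G$, and consider the multiplication map
$$\bigoplus_bA'\otimes_{A_0}(A_{\lambda_b}\otimes b)\longrightarrow R.$$
Condition 3 gives $A_\lambda\otimes_{A_0}A_\mu\cong A_{\lambda+\mu}$ for $\lambda,\mu\in\Gamma$. By (S3), the associated graded map is an isomorphism. Hence so is the map itself.

Thus $R$ is a direct sum of invertible $A'$-modules. If $M=\varnothing$, then $R=A'$. Otherwise $\dim G/P-m>0$, so the sum is infinite. By Bass's theorem [Ba], a projective module over a Noetherian domain that is not finitely generated is free. ∎

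## 7. Factorial varieties and modules

**Proof of Theorem C.** Freeness implies that $\pi$ is good, which implies that $M(X)$ is sparse.

Conversely, let $M(X)$ be sparse. Apply Lemma 4.1 with $Q=R$ to $f_0$, obtaining prime elements $f_i\in A_{\varpi_i}$. For $0\ne f\in A_\lambda$, apply it to $f$ and to $ff_0$. Unique factorization gives $f\in A_0\prod f_i^{\lambda_i}$. Therefore
$$A=A_0[f_i:i\in M(X)]\tag{11}$$
is a polynomial ring over $A_0$. This is condition 3 of Theorem B. ∎

**Proof of Corollary D.** A module is a factorial cone, so conditions 1 and 2 both say that $M(V)$ is sparse.

Assume this. By (11), every prime highest weight vector of nonzero weight in $\Bbbk[V]$ is proportional to some $f_i$. Linear forms are prime, so each nontrivial simple summand of $V$ is fundamental. This gives a decomposition $V=V^G\oplus\bigoplus V_t$ with $M(V)=\bigsqcup M(V_t)$. We may therefore assume $G$ simple.

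Each nontrivial simple summand $W$ has $M(W)\subset M(V)$, so it occurs in (III) by Theorem C. Suppose $V$ contains $W\oplus W'$ for two such modules. Then $M(W)\cap M(W')=\varnothing$. Otherwise (11) for $W$ and $W'$ would give two nonproportional primes of the same weight $\varpi_i$ in $\Bbbk[V]$. In particular $W\not\cong W'$.

The types with more than one module in (III) are $A_r$, $B_2$, $B_3$, $B_4$, $D_4$, $D_5$ and $E_6$.

* The diagrams $A_2,A_3,B_2,B_3,D_4$ have no sparse set of two nodes.
* For $B_4$ and $D_5$, the vector module occurs in the symmetric square of a spin or half-spin module. So its node lies in both $M(W)$ and $M(W')$.
* For $E_6$, each $27$-dimensional module occurs in the symmetric square of its dual. So $M(W)$ and $M(W')$ again meet.

Only $\Bbbk^n\oplus(\Bbbk^n)^*$ with $n\ge5$ remains. For this module Pieri's rule gives $M=\{1,n-1\}$, which is sparse. Together with (III), this also proves the converse. ∎

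## 8. Two questions of Panyushev

Problem 1° of [P2] asks whether $V/\!\!/U'$ must be a complete intersection when $V$ is a module and $V/\!\!/U$ is an affine space. The answer is no.

**Proposition 8.1.** *Let $G=SL_3\times SL_3$ and $V=(\Bbbk^3\otimes\Bbbk^3)\oplus\Bbbk^3$, with the first factor acting on the last summand. Then $V/\!\!/U$ is an affine space, but $V/\!\!/U'$ is not a local complete intersection.*

*Proof.* Regard $V$ as $\Bbbk^3\otimes\Bbbk^4$. By the Cauchy formula and the branching rule for $GL_4\supset GL_3\times GL_1$, the ring $\Bbbk[V]$ is multiplicity free for $GL_3\times GL_3\times GL_1$. By unique factorization, its prime highest weight vectors have linearly independent weights and freely generate $\Bbbk[V]^U$.

The group $U'$ is a maximal unipotent subgroup of the group $H=SL_2\times SL_2$ attached to the two highest roots. Let $W,W'$ be the standard modules of the two factors of $H$. Then
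$$V|_H=(W\otimes W')\oplus2W\oplus W'\oplus\Bbbk^2,$$
and the transfer principle gives $V/\!\!/U'\cong(V\oplus W\oplus W')/\!\!/H$.

The open subset of $W\otimes W'$ where the determinant is nonzero is $\mathbb G_m\times H/\operatorname{diag}(SL_2)$. The corresponding open subset of $V/\!\!/U'$ is therefore
$$\mathbb G_m\times\mathbb A^2\times\bigl((\Bbbk^2)^5/\!\!/SL_2\bigr).$$
The last factor is the Plücker cone over $\operatorname{Gr}(2,5)$. It has codimension $3$ in $\mathbb A^{10}$, and its ideal is minimally generated by five quadrics. So it is not a complete intersection at its vertex. ∎

For a module $V$ and $H=G$ or $U'$, let $\mathfrak N_H(V)$ be the fibre of $V\to V/\!\!/H$ containing $0$. Panyushev proved that $G\cdot\mathfrak N_{U'}(V)=\mathfrak N_G(V)$ when $G$ has no factor of type $A$. He gave a counterexample for $SL_3$ and asked for one for $SL_n$, $n\ge4$ [P2, §5].

**Proposition 8.2.** *Let $G=SL_n$ with $n\ge4$, and let $V$ be the space of forms of degree $N=(n-1)^2$ on $\Bbbk^n$. Then $G\cdot\mathfrak N_{U'}(V)\ne\mathfrak N_G(V)$.*

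*Proof.* The group $U'$ fixes a plane in $\Bbbk^n$ pointwise, so restriction to this plane is $U'$-invariant. Hence every form in $G\cdot\mathfrak N_{U'}(V)$ vanishes on a line in $\mathbb P^{n-1}$.

Consider the forms
$$f=\sum_{a=0}^{n-2}x_n^a\,f_{N-a}(x_1,\dots,x_{n-1}),\qquad\deg f_{N-a}=N-a.$$
Give the variables the weights $(1,\dots,1,1-n)$. Every monomial of $f$ has weight $N-an\ge1$, so $f\in\mathfrak N_G(V)$.

The lines through $(0:\dots:0:1)$ form a family of dimension $n-2$, and vanishing on one of them imposes $n-1$ independent linear conditions on $f$. The other lines form a family of dimension $2n-4$. Vanishing on one of those imposes $N+1>2n-4$ conditions, since the restriction of $f_N$ to it is arbitrary. So a general such $f$ vanishes on no line. ∎
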